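\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\ol#1{\overline{#1}}
\def\pre#1#2{\langle{#1}\,|\,{#2}\rangle}
\DeclareMathOperator\Inv{Inv}
\DeclareMathOperator\Gp{Gp}
\DeclareMathOperator\Cay{Cay}

\begin{document}

\title[On the Strong $F$-Inverse Property via Normal Forms]{On the Strong $F$-Inverse Property \\ via Groupoid Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolinka and Kudryavtseva proved that the inverse monoid $\Inv\pre{X}{w=1}$, with $w$ cyclically reduced, is strongly $F$-inverse if and only if all minimal invertible pieces of $w$ have length at most two. We give a short proof of this theorem. It computes the top element of each $\sigma$-class by two rewriting rules, and needs neither van Kampen diagrams nor prior knowledge that the monoid is $E$-unitary. The same argument yields their presentations of the universal strongly $F$-inverse monoid $M_{sF}(G,X)$. It also shows that the condition on pieces is sufficient for an arbitrary special inverse monoid, and necessary whenever the relators label simple cycles in the Cayley graph of the maximum group image.
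\end{abstract}

\maketitle


\section{Introduction} \label{sec:intro}

An \emph{inverse monoid} is a monoid $S$ in which for every $s$ there is exactly one $s^{-1}$ with $ss^{-1}s=s$ and $s^{-1}ss^{-1}=s^{-1}$. Much of the theory of these monoids \cite{Law} concerns the interplay between the natural partial order of $S$ and its minimum group congruence $\sigma$. For instance, $S$ is \emph{$E$-unitary} when all elements $\sigma$-related to $1$ lie below $1$, and \emph{$F$-inverse} when every $\sigma$-class has a greatest element. Ivanov, Margolis and Meakin \cite{IMM} showed that $\Inv\pre{X}{w=1}$ is $E$-unitary for every cyclically reduced word $w$. Such a monoid may nevertheless fail to be $F$-inverse, as follows from the work of Kambites and Szak\'acs \cite{KSz}.

In \cite{DK}, Dolinka and Kudryavtseva singled out the \emph{strongly $F$-inverse} monoids. In these, every simple path in the Cayley graph of $G=S/\sigma$ spells the greatest element of a $\sigma$-class. Their main theorem \cite[Theorem 4.7]{DK} says that, for cyclically reduced $w$, the monoid $\Inv\pre{X}{w=1}$ has this property exactly when no minimal invertible piece of $w$ has more than two letters. Their proof, the only earlier one known to us, goes through the universal strongly $F$-inverse monoid $M_{sF}(G,X)$. An analysis of the intersections of two simple paths gives a first presentation of this monoid, and two inductions on van Kampen diagrams give a second. The $E$-unitarity theorem of \cite{IMM} then allows a comparison with $\Inv\pre{X}{w=1}$. The outcome is that $w$ has to be \emph{linked}: the range of each of its letters must be the domain of the next.

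Here we pass from linked relators to the strong $F$-inverse property in a single step. Regard a word as a sequence of elements of $S$. Multiply two neighbours whenever the range of the first is the domain of the second, and delete any idempotent entry. If the relators of $G$ are linked and idempotent in $S$, the end result depends only on the value of the word in $G$. The product of the sequence can only go up during this process, and it stays constant if the word labels a simple path. This is precisely the strong $F$-inverse property.

The rewriting procedure is classical. It gives the normal form of Higgins \cite[Chapter 10, Theorem 4]{Hig} for the universal group of a groupoid, which in our case is $S$ with its restricted product. We include the short proof of uniqueness, which is Newman's diamond argument \cite{New} as carried out for categories by Wehrung \cite[Section 3]{Weh}. From \cite{DK} we borrow the notion of a linked word, and the idea of excluding long pieces by sending their first, middle and last letters to suitable partial injections. No result of \cite{DK} is assumed. Beyond basic facts we quote two theorems, both also used there. The universal property of the Margolis-Meakin expansion \cite{MM89} serves to restate the definitions in terms of words. Weinbaum's theorem on subwords of a relator \cite{W2} is needed only for the ``only if'' part of the one-relator result.

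Section \ref{sec:prelim} fixes the terminology. Section \ref{sec:crit} contains the rewriting argument, with the presentations of $M_{sF}(G,X)$ as a by-product. In Section \ref{sec:sims} we relate linked relators to pieces and deduce the characterisation, allowing any number of relators. Two examples in Section \ref{sec:exa} close the paper.


\section{Preliminaries} \label{sec:prelim}

We refer to \cite{Law} for the elementary facts on inverse monoids recalled below.

\subsection{Domains, ranges and linked words} \label{subsec:basic}

For an element $s$ of an inverse monoid $S$ put $d(s)=ss^{-1}$ and $r(s)=s^{-1}s$. Then $s$ is right invertible if and only if $d(s)=1$, left invertible if and only if $r(s)=1$, and a \emph{unit} if both hold. The natural order, in which $s\leq t$ means $s=d(s)t$, is compatible with multiplication, and the elements below $1$ are the idempotents. We always have $d(st)\leq d(s)$ and $r(st)\leq r(t)$. Since $d(st)=s\,d(t)\,s^{-1}$ and $r(st)=t^{-1}r(s)\,t$, we also have
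\begin{equation}\label{eq:match}
r(s)=d(t)\quad\Longrightarrow\quad d(st)=d(s)\ \text{ and }\ r(st)=r(t).
\end{equation}

Let $\ol{X}=X\cup X^{-1}$. If $S$ is $X$-generated, $[u]_S$ denotes the value in $S$ of a word $u\in\ol{X}^*$; we drop the brackets when it is clear where a computation takes place. A morphism of $X$-generated monoids is \emph{canonical} if it preserves the values of words. As in \cite{DK}, a word $a_1\cdots a_n$ with $a_j\in\ol{X}$ is \emph{linked} in $S$ if $r(a_j)=d(a_{j+1})$ holds in $S$ for $1\leq j<n$. For such a word, \eqref{eq:match} and induction give
\begin{equation}\label{eq:linked}
r(a_1\cdots a_j)=r(a_j)=d(a_{j+1})\qquad (1\leq j<n).
\end{equation}

\subsection{Presentations and pieces} \label{subsec:pieces}

Throughout, $W\subseteq\ol{X}^*$ is a set of non-empty words, not necessarily finite. We abbreviate the group and the \emph{special} inverse monoid defined by the relations $w=1$ ($w\in W$) to $\Gp\pre{X}{W}$ and $\Inv\pre{X}{W}$. The maximum group image of an inverse monoid given by a presentation is the group with the same presentation. Two words are equal in $\Gp\pre{X}{W}$ if and only if one can be turned into the other by inserting and deleting subwords which belong to $W$ or have the form $aa^{-1}$ with $a\in\ol{X}$.

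Let $M=\Inv\pre{X}{W}$ and $w\in W$. Cut $w$ after each non-empty prefix that is a unit of $M$. The resulting factors are the \emph{(minimal invertible) pieces} of $w$. Each piece is a unit, and its proper non-empty prefixes are right invertible but are not units. The first letter $a$ of a piece satisfies $d(a)=1$, and the last letter $b$ satisfies $r(b)=1$.

\subsection{Simple and cyclic words} \label{subsec:cyclic}

Let $G$ be an $X$-generated group. We call a word \emph{simple} if it labels a simple path in the Cayley graph $\Cay(G,X)$, that is, if none of its non-empty subwords equals $1$ in $G$. A non-empty cyclically reduced word is \emph{cyclic} if it labels a simple cycle, that is, if it equals $1$ in $G$ while all its proper subwords are simple. Moving the base point of the cycle shows that the cyclic conjugates of a cyclic word are cyclic. We shall use the following classical result.

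\begin{thm}[{Weinbaum \cite[Theorem 2]{W2}}]\label{thm:W}
If $w$ is a non-empty cyclically reduced word, then no proper non-empty subword of $w$ equals $1$ in $\Gp\pre{X}{w=1}$. Thus $w$ is cyclic with respect to this group.
\end{thm}

\subsection{The strong $F$-inverse property} \label{subsec:sf}

The \emph{Margolis-Meakin expansion} $M(G,X)$ is the $X$-generated inverse monoid in which the value of a word $u$ is the pair formed by $[u]_G$ and the subgraph of $\Cay(G,X)$ traced by $u$ from $1$. It is $E$-unitary with maximum group image $G$, and it maps canonically onto every $X$-generated $E$-unitary inverse monoid with maximum group image $G$ \cite[Theorem 2.2]{MM89}. Each of its $\sigma$-classes is ordered by reverse inclusion of subgraphs. Hence the maximal elements are the values of simple words, and every element lies below one of them.

An $X$-generated inverse monoid $S$ with $S/\sigma=G$ is \emph{strongly $F$-inverse} \cite{DK} if there is a canonical morphism $M(G,X)\to S$ taking all maximal elements of each $\sigma$-class to a greatest element of the corresponding $\sigma$-class of $S$. In terms of words, this reads:
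\begin{equation}\label{eq:SF}
\text{if $[u]_G=[v]_G$ and $v$ is simple, then $[u]_S\leq [v]_S$.}\tag{SF}
\end{equation}
The existence of the morphism need not be required separately, because \eqref{eq:SF} with $v$ empty says that $S$ is $E$-unitary.

Finally, $M_{sF}(G,X)$ is the quotient of $M(G,X)$ obtained by identifying any two simple words with the same value in $G$. By the above description of the order, it has maximum group image $G$, satisfies \eqref{eq:SF}, and maps canonically onto every $X$-generated strongly $F$-inverse monoid with maximum group image $G$.


\section{A criterion for the strong $F$-inverse property} \label{sec:crit}

Let $S$ be an inverse monoid. On finite sequences of elements of $S$ we allow two kinds of \emph{moves}:
\begin{itemize}
\item a \emph{multiplication} replaces adjacent entries $s,t$ such that $r(s)=d(t)$ by the single entry $st$;
\item a \emph{deletion} removes an idempotent entry.
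\end{itemize}
Moves shorten a sequence, so after finitely many of them we reach a sequence admitting no move. We call it a \emph{normal form} of the initial one.

\begin{lem}[cf.\ \cite{Hig,Weh}]\label{lem:nf}
Every sequence has exactly one normal form.
\end{lem}

\begin{proof}
By induction on length, it suffices to show that the results of two different moves on a sequence can be brought to a common sequence by further moves. If the two moves involve disjoint sets of positions, perform both. If they are multiplications on the overlapping pairs in $(s,t,t')$, then by \eqref{eq:match} both $(st,t')$ and $(s,tt')$ can be multiplied to give $(stt')$. In the remaining case, one move multiplies $s,t$ and the other deletes $s$ or $t$. If $s$ is idempotent then $s=r(s)=d(t)$, so $st=t$; if $t$ is idempotent then $t=d(t)=r(s)$, so $st=s$. Either way, the two moves have the same result.
\end{proof}

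The next theorem, and specifically its implication (c)$\Rightarrow$(a), is the heart of the paper.

\begin{thm}\label{thm:crit}
Let $S$ be an $X$-generated inverse monoid with maximum group image $G=\Gp\pre{X}{W}$. Consider the following conditions.
\begin{itemize}
\item[(a)] $S$ is strongly $F$-inverse.
\item[(b)] For each $w\in W$, the monoid $S$ satisfies $w^2=w$, and also $u=v^{-1}$ whenever $u,v$ are non-empty and $uv$ is a cyclic conjugate of $w$.
\item[(c)] Each $w\in W$ is idempotent and linked in $S$.
\end{itemize}
Then \textup{(b)}$\Rightarrow$\textup{(c)}$\Rightarrow$\textup{(a)}. If all words in $W$ are cyclic, the three conditions are equivalent.
\end{thm}

\begin{proof}
(c)$\Rightarrow$(a) To a word $u=a_1\cdots a_n$ attach the sequence $([a_1]_S,\dots,[a_n]_S)$. Let $m(u)\in S$ be the product of the entries of its normal form, the empty product being $1$. We make three observations.

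First, \emph{$m(u)$ depends only on $[u]_G$.} Let $z$ be a word in $W$, or a word $aa^{-1}$ with $a\in\ol{X}$. In both cases $z$ is linked and idempotent in $S$. By \eqref{eq:linked}, multiplications performed from left to right turn the sequence of $z$ into the single entry $[z]_S$, which can then be deleted. So for any words $p,q$ the sequence of $pzq$ can be moved to that of $pq$, and Lemma \ref{lem:nf} gives $m(pzq)=m(pq)$. Insertions and deletions of such words $z$ generate equality in $G$.

Second, \emph{$[u]_S\leq m(u)$.} Indeed, a multiplication preserves the product of a sequence, and a deletion can only increase it, since $set\leq st$ for every idempotent $e$.

Third, \emph{$[v]_S=m(v)$ if $v$ is simple.} As long as only multiplications have been made, each entry is the value of a non-empty subword of $v$. Such a subword is not $1$ in $G$, so it is not idempotent in $S$. Thus no deletion ever becomes available, and the product never changes.

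Now if $[u]_G=[v]_G$ and $v$ is simple, then $[u]_S\leq m(u)=m(v)=[v]_S$, which is \eqref{eq:SF}.

(b)$\Rightarrow$(c) Let $w=pabq\in W$ with $a,b\in\ol{X}$, and put $z=qp$. Both $abz$ and $bza$ are cyclic conjugates of $w$, so $a=(bz)^{-1}$ and $b=(za)^{-1}$ in $S$. Hence
$$
r(a)=d(bz)\leq d(b)=r(za)\leq r(a),
$$
and $r(a)=d(b)$.

(a)$\Rightarrow$(b) Assume that $w\in W$ is cyclic. Comparing $w$ with the empty word in \eqref{eq:SF} shows that $w$ is idempotent in $S$. If $uv$ is a cyclic conjugate of $w$ with $u,v$ non-empty, then $u$ and $v^{-1}$ are simple and equal in $G$. By \eqref{eq:SF} each is below the other in $S$.
\end{proof}

Condition (c) can also be read as a set of relations, namely $w^2=w$ for $w\in W$ and $a^{-1}a=bb^{-1}$ for the two-letter subwords $ab$ of words in $W$.

\begin{cor}\label{cor:pres}
Let $G=\Gp\pre{X}{W}$, where all words in $W$ are cyclic. Then the relations in \textup{(b)} form an inverse monoid presentation of $M_{sF}(G,X)$, and so do the relations in \textup{(c)}.
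\end{cor}

\begin{proof}
Let $T$ be the inverse monoid defined by either set. In a group these relations amount to $w=1$ ($w\in W$), so $T/\sigma=G$. By Theorem \ref{thm:crit}, $T$ is strongly $F$-inverse, and hence a canonical image of $M_{sF}(G,X)$. By the same theorem $M_{sF}(G,X)$ satisfies (b) and (c), and hence is a canonical image of $T$.
\end{proof}

\begin{rmk}
This corollary contains both presentations found in \cite{DK}. If $w=uv$ with $u,v$ non-empty, then $u=v^{-1}$ already makes $w=uu^{-1}$ idempotent. Dropping the relations $w^2=w$ from (b) therefore gives \cite[Theorem 4.1]{DK}. (They have to be kept for one-letter relators, for which (b) has no other relations.)

Next, let $G$ be any $X$-generated group and $W$ the set of all cyclic words. In a non-empty word equal to $1$ in $G$, a shortest non-empty subword equal to $1$ is either cyclic or of the form $aa^{-1}$. Deleting it and using induction, we see that $G=\Gp\pre{X}{W}$. Consider the relations $w^2=w$ for all $w$ with $[w]_G=1$, and $u=v^{-1}$ for all non-empty $u,v$ with $uv$ cyclic. They hold in $M_{sF}(G,X)$ and include those in (b), so they present $M_{sF}(G,X)$. This is \cite[Theorem 3.3]{DK}.
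\end{rmk}


\section{An application to special inverse monoids} \label{sec:sims}

The relators of a special inverse monoid are equal to $1$, so they are idempotent. To apply Theorem \ref{thm:crit}, it remains to decide when they are linked. This requires no assumption on the presentation.

We work with partial injections of $\N=\{0,1,2,\dots\}$, composed from left to right. Let $c$ be the shift $n\mapsto n+1$, so that $cc^{-1}=1\neq c^{-1}c$.

\begin{pro}\label{pro:pieces}
Let $M=\Inv\pre{X}{W}$. All words in $W$ are linked in $M$ if and only if all their pieces have length at most two.
\end{pro}

\begin{proof}
($\Leftarrow$) Let $a,b$ be consecutive letters of a relator. If they lie in different pieces, then $r(a)=1=d(b)$. Otherwise $ab$ is a piece, hence a unit, and so $a\,d(b)\,a^{-1}=1=b^{-1}r(a)\,b$. Since idempotents commute, it follows that
$$
r(a)=a^{-1}\big(a\,d(b)\,a^{-1}\big)a=r(a)d(b)=b\big(b^{-1}r(a)\,b\big)b^{-1}=d(b).
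$$

($\Rightarrow$) For $a\in\ol{X}$ define
$$
\psi(a)=\begin{cases}
c & \text{if } d(a)=1\neq r(a) \text{ in } M,\\
c^{-1} & \text{if } d(a)\neq 1=r(a) \text{ in } M,\\
1 & \text{otherwise.}
\end{cases}
$$
Then $\psi(a^{-1})=\psi(a)^{-1}$, and we extend $\psi$ multiplicatively to words. Let $a_1\cdots a_k$ be a piece, so that $d(a_1)=1=r(a_k)$. If $k=1$, it is sent to $1$. If $k\geq 2$, its proper non-empty prefixes are not left invertible, so \eqref{eq:linked} gives
$$
d(a_{j+1})=r(a_j)=r(a_1\cdots a_j)\neq 1\qquad (1\leq j<k).
$$
Thus the letters $a_1,\dots,a_k$ are sent to $c,1,\dots,1,c^{-1}$, and the piece is again sent to $1$. Consequently $\psi$ sends every relator to $1$ and induces a homomorphism on $M$. If some piece had length $k\geq 3$, this homomorphism would turn $r(a_1)=d(a_2)$ into $c^{-1}c=1$, which is false.
\end{proof}

\begin{thm}\label{thm:special}
Let $M=\Inv\pre{X}{W}$. If all pieces of the words in $W$ have length at most two, then $M$ is strongly $F$-inverse. The converse holds whenever all words in $W$ are cyclic with respect to $\Gp\pre{X}{W}$.
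\end{thm}

\begin{proof}
By Proposition \ref{pro:pieces}, the condition on pieces is equivalent to condition (c) of Theorem \ref{thm:crit} for $S=M$.
\end{proof}

We have arrived at the theorem of Dolinka and Kudryavtseva.

\begin{thm}[{\cite[Theorem 4.7]{DK}}]\label{thm:char}
For a cyclically reduced word $w\in\ol{X}^*$, the inverse monoid $\Inv\pre{X}{w=1}$ is strongly $F$-inverse if and only if each minimal invertible piece of $w$ has at most two letters.
\end{thm}

\begin{proof}
If $w$ is non-empty, it is cyclic by Theorem \ref{thm:W}, and Theorem \ref{thm:special} applies with $W=\{w\}$. If $w$ is empty, it has no pieces, and Theorem \ref{thm:special} applies with $W=\varnothing$.
\end{proof}

The two other forms of this characterisation, \cite[Corollary 4.2 and Proposition 4.3]{DK}, are conditions (b) and (c) of Theorem \ref{thm:crit} for $W=\{w\}$.


\section{Two examples} \label{sec:exa}

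The proof of Theorem \ref{thm:crit} identifies the greatest element $\sigma$-related to a word $u$ as $m(u)$, the product of its normal form.

\begin{exa}
In $M=\Inv\pre{a,b}{(ab)^2=1}$ the word $ab$ is a unit, so all pieces have length at most two and $M$ is strongly $F$-inverse. We have $d(a)=r(b)=1$ and $r(a)=d(b)=e$, say, where $e\neq 1$ because of the homomorphism $a\mapsto c$, $b\mapsto c^{-1}$. From $(aba)b=1$ we get $aba=b^{-1}$, and so $baba=e$. For $u=bbaba$, three multiplications and one deletion give
$$
(b,b,a,b,a)\longrightarrow\cdots\longrightarrow(b,e)\longrightarrow(b).
$$
Hence the top of the $\sigma$-class of $[u]_M=be$ is $b$. The deletion raises the product strictly, as $r(be)=e\neq r(b)$.
\end{exa}

Finally, in the converse part of Theorem \ref{thm:special} it is not enough for the relators to be cyclically reduced. This explains the role of Weinbaum's theorem in the one-relator case.

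\begin{exa}
Let $M=\Inv\pre{a,b}{ab=1,\ a^2b^2=1}$. The second relation follows from the first, so $M=\Inv\pre{a,b}{ab=1}$ is strongly $F$-inverse by Theorem \ref{thm:special}. However, the homomorphism $a\mapsto c$, $b\mapsto c^{-1}$ takes the prefixes $a$, $a^2$, $a^2b$ to the non-units $c$, $c^2$, $c$. Therefore the relator $a^2b^2$ is a single piece of length four. It is not cyclic, since it contains the subword $ab$.
\end{exa}


\end{document}
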